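\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nt}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp criteria for the almost-periodic ground state]{Sharp existence criteria for the almost-periodic ground state of Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a one-dimensional almost periodic Jacobi operator, self-adjoint or not, has a positive almost periodic ground state. No smallness is assumed. For nonzero drift we find the exact threshold for the drift and, in one frequency, decide for every irrational rotation which H\"older classes suffice. For analytic coefficients and any number of Diophantine frequencies, we prove that a ground state exists if and only if the complexified Lyapunov exponent at the ground state energy is constant near the real torus. For one Liouville frequency we locate the arithmetic transition, whose threshold doubles when the drift vanishes.
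\end{abstract}

\maketitle

\section{Introduction and Main result}

On a finite interval, or with periodic coefficients, a Jacobi operator with positive off-diagonal entries has a positive eigenvector at its rightmost eigenvalue. This is the Perron--Frobenius theorem. For almost periodic coefficients the compactness behind it is lost, and the positive eigenfunction may disappear. Our aim is to decide when it survives.

Let $X$ be a compact metrizable abelian group and let $\omega\in X$ generate a dense subgroup. The quasi-periodic case is $X=\T^d=\R^d/\Z^d$. For $a,b,c\in C(X,\R)$ with $a,b>0$, consider on $\ell^2(\Z)$
\[
(\cL u)(n)=a(n\omega)u(n+1)+b(n\omega)u(n-1)+c(n\omega)u(n).
\]

\begin{Definition}
The ground state energy is $E_0=\max\Re\,\Sigma(\cL)$, where $\Sigma$ denotes the spectrum. A ground state is a positive almost periodic solution of $\cL u=E_0u$.
\end{Definition}

A ground state is unique up to a factor and equals $P(n\omega)$ with $0<P\in C(X)$ (Lemma \ref{simple}). We call it analytic if $P$ is.

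Kozlov \cite{Ko} constructed quasi-periodic ground states of differential operators by the KAM method, and \cite{LWZZ} treats discrete almost periodic Schr\"odinger operators. Both results are perturbative. Examples without a ground state are discussed by Rossi \cite{Ro}. The work closest to ours is that of Liang, Wang and Zhou \cite{LWZ} on the model
\begin{equation}\label{model}
a=e^{-g_0}+W_1,\qquad b=e^{g_0}+W_2,\qquad c=V,\qquad g_0\ne0 .
\end{equation}
Let $X=\T$ and let $p_n/q_n$ be the convergents of $\omega$. Their main theorem gives a ground state when $q_n^{1/n}$ has a finite limit and
\begin{equation}\label{small}
\|W_1\|_{C^{1,\gamma}}+\|W_2\|_{C^{1,\gamma}}+\|V\|_{C^{1,\gamma}}\le C_0e^{-12|g_0|}g_0^6 .
\end{equation}
We replace the smallness and the arithmetic hypothesis by exact conditions, and for analytic coefficients we also remove the hypothesis $g_0\neq0$.

Write $\av f$ for the Haar mean, $f_\pm=f(\cdot\pm\omega)$ and $Df=f_+-f$. Put
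\[
w=\sqrt{ab_+},\qquad \xi=\tfrac12\log(b_+/a),\qquad g=\av\xi .
\]
We call $g$ the drift. Let $J$ be the self-adjoint operator obtained by replacing $(a,b)$ with $(w,w_-)$, let $L(E)$ be its Lyapunov exponent, and set
\[
E_*=\max\Sigma(J),\qquad g_c=L(E_*).
\]

\begin{Theorem}\label{T1}
One has $E_0\ge E_*$ and $L(E_0)=\max\{|g|,g_c\}$. Suppose that $g\ne0$.
\begin{enumerate}
\item If $|g|\le g_c$, then $\cL$ has no positive almost periodic eigenfunction.
\item If $|g|>g_c$, there is a unique $\phi\in C(X,\R)$ with $\av\phi=0$ and
\begin{equation}\label{ric}
ae^{\phi}+be^{-\phi_-}+c=E_0 .
\end{equation}
A ground state exists if and only if $\phi=Dv$ for some $v\in C(X,\R)$, and then $P=e^v$. If $X=\T^d$ and $a,b,c$ are analytic, or of class $C^{k,\sigma}$ for a concave modulus of continuity $\sigma$, then so is $\phi$.
\end{enumerate}
\end{Theorem}

Comparing the drift with the Lyapunov exponent is an idea from the random Hatano--Nelson model \cite{GK}. The decaying solution that produces $\phi$ is the one used for KPP fronts in \cite{NR,LWZZ}. Theorem \ref{T1} leads to the following sharp form of the main theorem of \cite{LWZ}.

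\begin{Theorem}\label{T2}
Let $X=\T$ and let $\omega$ be irrational. Call a class of functions admissible if every $\cL$ with coefficients in the class and $|g|>g_c$ has a ground state.
\begin{enumerate}
\item For an integer $k\ge0$ and $0<\gamma<1$, the class $C^{k,\gamma}$ is admissible if and only if $\sum_n q_{n+1}q_n^{-k-\gamma}<\infty$.
\item For almost every $\omega$, the class of $C^1$ functions whose derivative has modulus of continuity $O(|\log t|^{-\alpha})$ is admissible if and only if $\alpha>1$.
\end{enumerate}
In the non-admissible cases there are counterexamples \eqref{model} with any $g_0\neq 0$, with $W_1=W_2=0$, and with $V$ arbitrarily small in the class.
\end{Theorem}

The frequencies of \cite{LWZ} satisfy $q_{n+1}=q_n^{1+o(1)}$, so the series converges for them when $k\ge1$.

The case $g=0$ is harder, because $E_0$ then lies in $\Sigma(J)$ and there is no hyperbolicity. For analytic coefficients let $L(E,y)$ be the Lyapunov exponent after the shift $\theta\mapsto\theta+iy$, $y\in\R^d$. We call $\omega\in\T^d$ Diophantine if $\nt{k\cdot\omega}\ge C^{-1}|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$, where $\nt\cdot$ is the distance to $\Z$.

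\begin{Theorem}\label{T3}
Let $X=\T^d$, let $\omega$ be Diophantine, and let $a,b,c$ be real-analytic, with any drift $g\in\R$. Then $\cL$ has a ground state if and only if $y\mapsto L(E_0,y)$ is constant near $y=0$. The ground state is then analytic.
\end{Theorem}

For $d=1$ and $g=0$, the ``if'' part also follows from Avila's almost reducibility theorem \cite{A2} together with \cite{El}. We use neither, and our argument works for every $d$. The ``only if'' part includes a rigidity statement: a merely continuous ground state is analytic.

Finally we allow every irrational $\omega\in\T$, and put $\beta=\beta(\omega)=\limsup q_n^{-1}\log q_{n+1}$. We take
\begin{equation}\label{gauge}
a=e^{-g}w,\qquad b=e^gw_-,
\end{equation}
where $w,c$ are holomorphic for $|\Im\theta|<h_0\le\infty$ and $w$ has no zeros there. If $\beta=0$, every analytic $\cL$ is conjugate to this form by multiplication with a positive analytic function. Define
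\[
h=\sup\{y\in[0,h_0):L(E_0,y)=L(E_0,0)\},\qquad
\nu=\begin{cases}1,&g\ne0,\\2,&g=0.\end{cases}
\]
If $h<h_0$, the right slope of $L(E_0,\cdot)$ at $h$ is $2\pi\kappa$ with a positive integer $\kappa$ \cite{A1}. This is the T-acceleration of \cite{GJY}.

\begin{Theorem}\label{T4}
Let $\omega$ be irrational and let $\cL$ satisfy \eqref{gauge}.
\begin{enumerate}
\item If $2\pi h>\nu\beta$, then $\cL$ has an analytic ground state.
\item If $h=0$, or if $0<h<h_0$ and $2\pi\kappa h<\nu\beta$, then $\cL$ has no ground state.
\end{enumerate}
\end{Theorem}

The two bounds meet when $\beta=0$ or $\kappa=1$. For $\kappa\ge2$ neither can be improved. Indeed, the potential $2\lambda\cos2\pi\kappa\theta$ falls under Corollary \ref{C3} below with frequency $\kappa\omega$. Moreover $\beta(\kappa\omega)=\beta(\omega)$ if all $q_n$ are prime to $\kappa$, while $\beta(\kappa\omega)=\kappa\beta(\omega)$ if $\kappa$ divides the $q_n$ that realize $\beta$.

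We do not decide the borderline $2\pi h=\nu\beta>0$. Nor do we treat non-analytic coefficients with $g=0$, or lattices of higher dimension.

\subsection{Applications}
The condition $|g|>g_c$ can be checked from sup norms alone.

\begin{Corollary}\label{C1}
If $e^{\av{\log a}}+e^{\av{\log b}}+\av c>\max(w+w_-+c)$, then $|g|>g_c$. For the model \eqref{model} this holds as soon as
\[
\|W_1\|_\infty+\|W_2\|_\infty+\|V\|_\infty<e^{-|g_0|}\,\frac{\cosh g_0-1}{\cosh g_0+2}.
\]
\end{Corollary}

This is weaker than \eqref{small} for any $C_0\le1$. The smallness assumptions in the other two existence theorems of \cite{LWZ} can be replaced in the same way.

\begin{Corollary}\label{C2}
Assume $|g|>g_c$.
\begin{enumerate}
\item For any $X$ and $\omega$, an arbitrarily small uniform change of $c$ produces an operator with a ground state.
\item Let $X=\T^\infty$ and $|k|_1=\sum_{j\ge1}j|k_j|$. Suppose that $\sum_k|\hat f(k)|e^{r|k|_1}<\infty$ for $f=a,b,c$ and some $r>0$, and that $\nt{k\cdot\omega}\ge C_\epsilon^{-1}e^{-\epsilon|k|_1}$ for all $k\neq0$ and $\epsilon>0$. Then $\cL$ has a ground state.
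\end{enumerate}
\end{Corollary}

The infinite Diophantine vectors used in \cite{LWZ} satisfy this condition, by \cite{MP}. Our last application is the non-reciprocal almost Mathieu operator.

\begin{Corollary}\label{C3}
Let $a=e^{-g}$, $b=e^g$ and $c=2\lambda\cos2\pi\theta$, with $\lambda\ne0$ and $\omega$ irrational. There is a ground state if $\log|\lambda|<|g|-\nu\beta$. There is none if $\log|\lambda|>|g|-\nu\beta$ or $\log|\lambda|=|g|$.
\end{Corollary}

For $g=0$ this threshold is the Aubry dual of the transition at completely resonant phases, conjectured in \cite{AJ} and proved by Liu \cite{L1,L2}.

\subsection{Structure of the paper}
Section 2 collects known facts. Section 3 proves Theorems \ref{T1} and \ref{T2}. Section 4 proves Theorem \ref{T3}, and Section 5 proves Theorem \ref{T4}. Each corollary is proved after the theorem that it uses. The appendix contains an interpolation estimate.

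\section{Preliminaries}

Put $D^*f=f-f_-$, $S_nf(\theta)=\sum_{j=0}^{n-1}f(\theta+j\omega)$ and $S_{-n}f(\theta)=-S_nf(\theta-n\omega)$. A coboundary is a function $Dv$ with $v$ continuous. By unique ergodicity, $S_nf=n\av f+o(n)$ uniformly. The reflection $n\mapsto-n$ exchanges $a$ and $b$ and reverses $\omega$ and $g$, so \emph{we assume $g\ge0$ from now on}.

\subsection{Jacobi cocycle and Weyl solutions}
Let $\cL_\theta,J_\theta$ be the operators sampled along $\theta+n\omega$, and write $w_n=w(\theta+n\omega)$. Then $u(n)=e^{S_n\xi(\theta)}\psi(n)$ solves $\cL_\theta u=Eu$ exactly when $J_\theta\psi=E\psi$. The vector $(\psi(n),w_{n-1}\psi(n-1))$ is propagated by
\[
A=\frac1w\begin{pmatrix}E-c&-1\\w^2&0\end{pmatrix},\qquad A_n(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta),
\]
and $L(E)=\inf_n\frac1n\av{\log\|A_n\|}$. We use the following standard facts; see \cite{Te} for (F2) and (F3).

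\smallskip
\noindent(F1) \cite{Jo,Ma} The set $\Sigma(J_\theta)$ does not depend on $\theta$. An energy lies outside it if and only if the cocycle is uniformly hyperbolic, that is, $\|A_n(\theta)\|\ge C^{-1}e^{n/C}$ for all $\theta$ and $n\geq0$.

\noindent(F2) $L(E)=\int\log|E-t|\,d\mathcal N(t)-\av{\log w}$, where $\mathcal N$ is the density of states of $J$. So $L$ is continuous, strictly increasing and unbounded on $[E_*,\infty)$.

\noindent(F3) For every $\theta$, the equation $J_\theta\psi=E\psi$ has a positive solution if and only if $E\ge E_*$. For $E>E_*$ the solution decaying at $+\infty$ can be taken positive, and
\begin{equation}\label{weyl}
m(\theta):=\psi(1)/\psi(0)=w(\theta)\,(E-J_\theta^+)^{-1}(1,1),
\end{equation}
where $J_\theta^+$ is the restriction to $n\ge1$. One has $wm+w_-/m_-+c=E$ and $\av{\log m}=-L(E)$. Also $(E-J_\theta)^{-1}(n,l)=e^{-L(E)|n-l|+o(|n-l|)}$ uniformly.

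\noindent(F4) \cite{Fu} For a continuous cocycle with exponent $L$ and for $\eta>0$, one has $\|A_n\|\le C_\eta e^{n(L+\eta)}$ uniformly. By submultiplicativity this persists for all frequencies close to $\omega$.

\subsection{Dirichlet solutions}
Let $K(i,j)$ be the value at $j$ of the solution with $\psi(i)=0$ and $w_i\psi(i+1)=1$, and put $K_n(\theta)=K(0,n)$. Thus $K(i,j)=K_{j-i}(\theta+i\omega)$, and
\begin{equation}\label{entries}
A_n=\begin{pmatrix}w_{-1}K(-1,n)&-K(0,n)\\w_{n-1}w_{-1}K(-1,n-1)&-w_{n-1}K(0,n-1)\end{pmatrix}.
\end{equation}
Since $K(i,j)$ is the $2\times2$ determinant of two normalized solutions at $i$ and $j$, we have, for any solution $\psi$,
\begin{gather}
K(i,k)K(j,l)=K(i,j)K(k,l)+K(i,l)K(j,k),\label{plu}\\
K_n(\theta-n\omega)\psi(n)+K_n(\theta)\psi(-n)=K_{2n}(\theta-n\omega)\psi(0).\label{three}
\end{gather}
If $\psi>0$, reduction of order gives
\begin{equation}\label{res}
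K_n(\theta)=\psi(0)\psi(n)\sum_{l=0}^{n-1}\frac1{w_l\psi(l)\psi(l+1)} .
\end{equation}

\subsection{Analytic cocycles and frequencies}
Let $\Omega_\rho=\{\theta\in\mathbb C^d/\Z^d:|\Im\theta|_\infty<\rho\}$, with sup norm $\|\cdot\|_\rho$.

\smallskip
\noindent(F5) \cite{A1} If $d=1$, then $L(E,\cdot)$ is even, convex and piecewise affine, with slopes in $2\pi\Z$. Where it is positive, the cocycle on $\Im\theta=y$ is uniformly hyperbolic if and only if $L(E,\cdot)$ is affine near $y$. The stable and unstable directions are then holomorphic in $\theta$.

\smallskip
Let $\omega$ be Diophantine. For $\av f=0$, the equation $Dv=f$ has a smooth solution if $f$ is smooth, and a solution with $\|v\|_{\rho-\delta}\le C\delta^{-C}\|f\|_\rho$ if $f$ is analytic. Moreover, with $\sigma=(\tau+d+1)^{-1}$,
\begin{equation}\label{erg}
\|N^{-1}S_Nf-\av f\|_{L^p}\le CN^{-\sigma}\|\nabla f\|_{L^p},\qquad p=1,\infty .
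\end{equation}
Indeed, mollifying at scale $r=N^{-\sigma}$ costs $Cr\|\nabla f\|_{L^p}$, and the Fourier series of the mollified function contributes $Cr^{-\tau-d}N^{-1}\|\nabla f\|_{L^1}$. Applied to a bump function, \eqref{erg} shows that every orbit segment of length $Cr^{-C}$ meets every ball of radius $r$. Together with the three lines theorem and Cauchy's estimate, this gives the next lemma.

\begin{Lemma}\label{lines}
Let $F$ be a holomorphic function or matrix on $\Omega_\rho$, let $\mu=\max_{\T^d}\|F\|$, and suppose $\|F\|_\rho\le e^\Lambda\mu$ with $\Lambda\ge1$. Then $\|F\|_{\rho/\Lambda}\le e\mu$, and $\|\nabla F\|\le C\Lambda\mu$ on $\T^d$. If $\omega$ is Diophantine, every orbit segment of length $C\Lambda^C$ in $\T^d$ contains a point where $\|F\|\ge\mu/2$. The constants depend only on $\rho$ and $\omega$.
\end{Lemma}

For $d=1$ recall that $(2q_{n+1})^{-1}\le\nt{q_n\omega}\le q_{n+1}^{-1}$, and that $\nt{k\omega}\ge\nt{q_n\omega}$ for $0<|k|<q_{n+1}$. The following variant of an estimate in \cite{AJ} is proved in the appendix.

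\begin{Lemma}\label{interp}
Let $q=q_n$, and let $\mathcal S$ be a complete residue system modulo $q$ which is an interval or lies in $[-q_{n+1}/4,q_{n+1}/4]$. For every polynomial $R$ of degree less than $q$ and every $\theta\in\T$,
\[
\max_{|z|=1}|R(z)|\le Cq^C\max_{s\in\mathcal S}|R(e^{2\pi i(\theta+s\omega)})| .
\]
\end{Lemma}

\section{Ground state of the non-self-adjoint Jacobi operator}

\subsection{Ground state energy and positive eigenfunctions}

\begin{Lemma}\label{energy}
$E_0\ge E_*$ and $L(E_0)=\max\{g,g_c\}$.
\end{Lemma}

\begin{proof}
Choose $C$ so that $\cL+C$ has nonnegative entries and $J+C\ge0$. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite{Sc}. So this radius is $E_0+C$, and $E_0\in\Sigma(\cL)$. For $E>E_0$ the series $\sum_k(E+C)^{-k-1}(\cL+C)^k$ converges in norm. Its diagonal entries are those of the same series for $J$, so every spectral measure of $J$ is carried by $(-\infty,E]$. Hence $E_0\ge E_*$.

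For $E>E_*$, (F3) gives
\[
e^{S_n\xi(0)-S_l\xi(0)}(E-J)^{-1}(n,l)=e^{g(n-l)-L(E)|n-l|+o(|n-l|)} .
\]
If $E>E_0$, these are the entries of the above series, so $L(E)\ge g$. If $L(E)>g$, they define a bounded inverse of $E-\cL$, so $E\ne E_0$. Now use (F2).
\end{proof}

\begin{Lemma}\label{riccati}
Suppose that $\phi\in C(X,\R)$, $\av\phi=0$ and $ae^\phi+be^{-\phi_-}+c=E$. Then $E=E_0$ and $L(E_0)=g$. If $g>0$, then $g>g_c$ and $\phi=\xi+\log m$. If $X=\T^d$ and $a,b,c,\phi$ are analytic, then $L(E_0,y)=g$ for small $y$.
\end{Lemma}

\begin{proof}
The sequence $\psi(n)=e^{S_n(\phi-\xi)(\theta)}$ is a positive solution of $J_\theta\psi=E\psi$, so $E\ge E_*$. It defines a continuous invariant line with multiplier $e^{\phi-\xi}$, so $L(E)=|\av{\phi-\xi}|=g$. By Lemma \ref{energy}, $E=E_0$. In the analytic case the line extends to a tube, and the mean of $\phi-\xi$ over $\Im\theta=y$ does not depend on $y$. If $g>0$, then $\psi$ decays exponentially, uniformly in $\theta$. So $E>E_*$ by (F1), and $\psi$ is the solution in (F3).
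\end{proof}

\begin{Lemma}\label{simple}
Let $u$ be a positive almost periodic solution of $\cL u=Eu$. Then $E=E_0$, every almost periodic solution is a multiple of $u$, and $u(n)=P(n\omega)$ with $0<P\in C(X)$.
\end{Lemma}

\begin{proof}
An almost periodic solution $u'\ge0$ with infimum zero vanishes. Indeed, some uniform limit of its translates is a nonnegative solution for some $\cL_\theta$ and vanishes at $0$. The equation forces this limit to vanish everywhere, so $\sup u'=0$.

Hence $\inf u>0$. For a real almost periodic solution $u'$, the solution $u'-u\inf(u'/u)$ vanishes. If $n_i\omega\to0$, every uniform limit of $u(\cdot+n_i)$ solves the same equation and has the same supremum, so it equals $u$. Thus $u$ is uniformly continuous on $\Z\omega\subset X$ and extends to $P$. Apply Lemma \ref{riccati} to $\phi=D\log P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion and (1) follow from the three lemmas. If $g>g_c$, then $E_0>E_*$ and $L(E_0)=g$. By (F3), $\phi=\xi+\log m$ has mean zero and solves \eqref{ric}. Uniqueness and the coboundary criterion follow from Lemmas \ref{riccati} and \ref{simple}. The operator-valued map $\theta\mapsto J_\theta^+$ is as regular as $w$ and $c$, and inversion is analytic. So \eqref{weyl} gives the regularity of $\phi$.
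\end{proof}

\subsection{Solving the cohomological equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We use R\"ussmann's estimate \cite{Ru}. The points $j\omega$, $0\le j<q_{n+1}$, are $(2q_{n+1})^{-1}$-separated, so $\sum_{0<|j|<q_{n+1}}\nt{j\omega}^{-2}\le Cq_{n+1}^2$. If $\phi\in C^{k,\sigma}$, Jackson's theorem bounds $(\sum_{|j|\ge q}|\hat\phi(j)|^2)^{1/2}$ by $Cq^{-k}\sigma(1/q)$. Cauchy--Schwarz on the blocks $q_n\le|j|<q_{n+1}$ gives
\[
\sum_{j\ne0}\frac{|\hat\phi(j)|}{\nt{j\omega}}\le C\sum_nq_{n+1}q_n^{-k}\sigma(1/q_n).
\]
If the right side is finite, $\phi$ is a coboundary. This proves sufficiency in (1).

For almost every $\omega$ one has $\log q_n\asymp n$, and $q_{n+1}\ge nq_n$ infinitely often \cite{Kh}. Also $\sum n^{-\alpha}q_{n+1}/q_n<\infty$ for all $\alpha>1$ and almost every $\omega$, because $\int(q_{n+1}/q_n)^p\,d\omega$ is bounded in $n$ for $1/\alpha<p<1$. This proves sufficiency in (2).

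For necessity it is enough to find a mean-zero $\phi$ in the class which is not a coboundary. Indeed, put $V=2\cosh g_0-e^{-g_0+\epsilon\phi}-e^{g_0-\epsilon\phi_-}$. This potential is small with $\epsilon$. By Lemma \ref{riccati} and Theorem \ref{T1}, the operator has $|g_0|>g_c$ and no ground state.

In (1), take $\phi=\sum q_n^{-k-\gamma}\cos2\pi q_n\theta$, summed over the even or the odd $n$, chosen so that $\sum q_{n+1}q_n^{-k-\gamma}$ still diverges. Since $q_{n+2}\ge2q_n$, the series is lacunary and $\phi\in C^{k,\gamma}$. If $\phi=Dv$, then $v$ has a lacunary Fourier series with $|\hat v(q_n)|\asymp q_{n+1}q_n^{-k-\gamma}$. This contradicts Sidon's theorem that bounded lacunary series converge absolutely \cite{Zy}.

In (2), choose $n_i$ with $n_{i+1}\ge2n_i$ and $q_{n_i+1}\ge n_iq_{n_i}$, and let $\phi=\sum_i(n_iq_{n_i})^{-1}\cos2\pi q_{n_i}\theta$. Splitting the sum at $q_{n_i}=t^{-1/2}$ shows that $\phi'$ has modulus $O(1/|\log t|)$. If $\phi=Dv$, then $\hat v(q_{n_i})\not\to0$, which is impossible.
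\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Jensen's inequality and (F3) give $E-\av c\ge2e^{\av{\log w}}\cosh L(E)$ for $E>E_*$. Let $E\downarrow E_*$. The first claim follows because $E_*\le\max(w+w_-+c)$ and $2e^{\av{\log w}}\cosh g=e^{\av{\log a}}+e^{\av{\log b}}$. For \eqref{model}, let $t$ be $e^{|g_0|}$ times the sum of the three norms. The left side of the hypothesis is at least $2(1-t)\cosh g_0-t$, and the right side is at most $2+3t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
(1) Approximate $\phi$ by a real mean-zero finite sum $\tilde\phi$ of characters, which is a coboundary. Replace $c$ by $E_0-ae^{\tilde\phi}-be^{-\tilde\phi_-}$ and use Lemma \ref{simple}.

(2) For small $\rho>0$, finitely supported imaginary shifts with $|y_j|\le\rho j$ change the coefficients uniformly little. By \eqref{weyl}, $\phi$ stays holomorphic and bounded under them, so $|\hat\phi(k)|\le Ce^{-2\pi\rho|k|_1}$. Since $\sum_ke^{-\epsilon|k|_1}=\prod_j\coth(\epsilon j/2)<\infty$, the function $\phi$ is a coboundary.
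\end{proof}

\section{Analytic coefficients with Diophantine frequencies}

In this section $X=\T^d$ and the coefficients are analytic. The frequency is Diophantine, except in Proposition \ref{rigid}.

\subsection{Growth of the cocycle}
The next lemma uses a four-point form of the avalanche principle \cite{GS}. For the link between that principle and hyperbolic geometry see \cite{OR}.

\begin{Lemma}\label{growth}
Suppose that $A$ is bounded on $\Omega_{\rho_0}$ and $L(E,y)=\ell$ for $|y|_\infty<\rho_0$. Then for every $\epsilon>0$ we have $\log\|A_n\|\le n\ell+C_\epsilon n^\epsilon$ on $\Omega_{\rho_0/2}$. If $\ell>0$, then $E\notin\Sigma(J)$.
\end{Lemma}

\begin{proof}
Let $u_n=\log\|A_n\|$, and let $\mu_n(y)$ be its mean over $\Im\theta=y$. Then $\mu_n\ge n\ell$ and $\mu_n/n\to\ell$. Suppose that $u_n\le n\ell+Cn^\alpha$ on $\Omega_\rho$ for all $n$, as is true for $\alpha=1$. We prove the same bound on every thinner tube with $\alpha'=\alpha/(1+\sigma)$, where $\sigma$ is from \eqref{erg}. Finitely many repetitions then give the first claim.

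The subharmonic function $u_n-n\ell$ has nonnegative mean, so its $L^1(\Omega_\rho)$ norm is at most $Cn^\alpha$. By the Riesz decomposition, $\|\nabla u_n\|_{L^1(\Omega_{\rho'})}\le Cn^\alpha$ for $\rho'<\rho$. Also $|u_n(\theta+j\omega)-u_n(\theta)|\le C|j|$. So \eqref{erg} with $N=\lceil n^{\alpha'}\rceil$ gives
\begin{equation}\label{dev}
\|u_n-\mu_n\|_{L^1(\Omega_{\rho'})}\le C(n^\alpha N^{-\sigma}+N)\le Cn^{\alpha'} .
\end{equation}

Let $o$ be the base point of the hyperbolic space $SL(2,\mathbb C)/SU(2)$. For $i<j$, the distance between $A_i(\theta)^{-1}o$ and $A_j(\theta)^{-1}o$ is $2u_{j-i}(\theta+i\omega)$. The mutual distances of any four points satisfy Gromov's inequality \cite{BH}
\[
d_{02}+d_{13}\le\max\{d_{01}+d_{23},\,d_{03}+d_{12}\}+C .
\]
Apply it at the times $(0,n,2n,3n)$ and $(0,n,3n,4n)$, and average over $\Im\theta=y$. This gives
\[
2\mu_{2n}\le\max\{2\mu_n,\mu_{3n}+\mu_n\}+e_n,\qquad 2\mu_{3n}\le\max\{2\mu_n,\mu_{4n}+\mu_{2n}\}+e_n,
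\]
where $e_n(y)\ge0$ and $\int_{|y|_\infty<\rho'}e_n\le Cn^{\alpha'}$ by \eqref{dev}.

Put $s_n=\mu_{2n}-\mu_n$. If $s_n>e_n$, the first inequality gives $\mu_{3n}\ge\mu_n+2s_n-e_n$, and the second then gives $s_{2n}\ge2s_n-3e_n$. Let $t_n=\frac32\sum_{j\ge0}2^{-j}e_{2^jn}$. Then $t_n\ge e_n$, $2t_n=3e_n+t_{2n}$ and $\int t_n\le Cn^{\alpha'}$. Thus $s_n>t_n$ implies $s_{2n}-t_{2n}\ge2(s_n-t_n)$. Since $s_n/n\to\ell$, iteration forces $s_n\le n\ell+t_n$.

Summing over dyadic $n$ and using \eqref{dev}, we get $\|u_n-n\ell\|_{L^1(\Omega_{\rho'})}\le Cn^{\alpha'}$ for $n=2^j$. The sub-mean value inequality turns this into an upper bound on any thinner tube. Binary expansion and subadditivity extend it to all $n$.

Finally, $\max_{\T^d}\|A_n\|\ge e^{n\ell}$, so Lemma \ref{lines} applies to $A_n$ with $\Lambda=C_\epsilon n^\epsilon$. For small $\epsilon$ it gives $u_n\ge n\ell-C\sqrt n$ on all of $\T^d$. If $\ell>0$, apply (F1).
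\end{proof}

\subsection{Criterion at the top of the spectrum}
For the rest of the section $E=E_*$. Both directions of Theorem \ref{T3} pass through the following condition:
\begin{equation}\label{star}
\min_{\T^d}K_n\ge n^{1-o(1)},\qquad \|K_n\|_{n^{-\epsilon}}\le n^{1+o(1)}\quad\text{for every }\epsilon>0 .
\end{equation}

\begin{Proposition}\label{crit}
If \eqref{star} holds, then $J$ has an analytic ground state.
\end{Proposition}

\begin{proof}
Let $r_n=K(1,n)/K(0,n)$. Then $r_1=0$, and \eqref{plu} gives
\[
r_{n+1}-r_n=(w_0w_nK_nK_{n+1})^{-1}.
\]
By \eqref{star} and Cauchy's estimates, every $C^k$ norm of the right side is at most $n^{-2+o(1)}$. So $r_n$ converges in $C^\infty$ to some $r>0$. Since $j\mapsto K(j,n)$ is a solution, $wr_n+w_-/(r_{n+1})_-+c=E_*$. Also
\[
\av{\log r}=\lim\bigl(\av{\log K_{n-1}}-\av{\log K_n}\bigr)=0,
\]
because $\av{\log K_n}=o(n)$. Hence $\log r=Du$ with $u\in C^\infty$, and
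\[
\mathcal F(u):=we^{Du}+w_-e^{-D^*u}+c=E_* .
\]

To obtain analyticity we use a Newton scheme of the classical type \cite{Ko}. The derivative of $\mathcal F$ is $\mathcal F'(U)v=e^{-2U}D^*(\gamma Dv)$, with $\gamma=we^{U+U_+}$. Suppose that $U$ is real-analytic, that $\|U\|_\rho$ is below a fixed bound, and that $\|\mathcal F(U)-\lambda\|_\rho\le\epsilon$ for a real constant $\lambda$. Put $\lambda'=\av{e^{2U}\mathcal F(U)}/\av{e^{2U}}$. Solve $D^*z=e^{2U}(\lambda'-\mathcal F(U))$, choosing the additive constant so that $\av{z/\gamma}=0$. Then solve $Dv=z/\gamma$ with $\av v=0$. For a fixed exponent $\mu$, and as long as the first bound is at most $1$,
\[
\|v\|_{\rho-\delta}\le C\delta^{-\mu}\epsilon,\qquad\|\mathcal F(U+v)-\lambda'\|_{\rho-\delta}\le C\delta^{-2\mu}\epsilon^2 .
\]
If $\epsilon\le C^{-1}\rho^{2\mu}$, the iteration with $\delta_j=2^{-j-2}\rho$ converges on $\Omega_{\rho/2}$ to a real-analytic $U$ for which $\mathcal F(U)$ is constant.

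Start from the Fourier truncation $U$ of $u$ at order $N$. It is bounded on $\Omega_{2/N}$ uniformly in $N$, and $\mathcal F(U)-E_*=O(N^{-\infty})$ on $\T^d$. By the three lines theorem the same holds on $\Omega_{1/N}$. So the scheme converges for large $N$, and Lemma \ref{simple} identifies the exponential of the limit as the ground state.
\end{proof}

\begin{Proposition}\label{sub}
If $L(E_*,y)=0$ for small $y$, then \eqref{star} holds.
\end{Proposition}

\begin{proof}
Let $\Gamma_n$ be the supremum of $\psi(i)/\psi(k)$ over $|i-k|\le n$, over all $\theta\in\T^d$, and over all positive solutions of $J_\theta\psi=E_*\psi$. The equation gives $\Gamma_1<\infty$. So $\log\Gamma_n\le C_\epsilon n^\epsilon$ for all $\epsilon>0$, by Lemma \ref{growth}. From \eqref{res},
\begin{equation}\label{KG}
C^{-1}n\Gamma_n^{-2}\le K_n\le Cn\Gamma_n^2,\qquad K_n(\theta+j\omega)\le C\Gamma_j^4K_n(\theta)\quad(j\ge0).
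\end{equation}
Therefore Lemma \ref{lines} applies to $K_n$ with $\Lambda=C_\epsilon n^\epsilon$, for every $\epsilon$. Let $n$ be large and $N=\lfloor n^{1/64}\rfloor$. That lemma and \eqref{KG} give, on $\T^d$,
\[
\max K_l\le R\min K_l\quad(1\le l\le2n),\qquad R=C\Gamma_N^4 .
\]

Let $l\le n$. If $\min K_{2l}\ge3\max K_l$, then \eqref{three} gives $\psi(k+l)+\psi(k-l)\ge3\psi(k)$ for every $k$ and every positive solution. Then $\psi$ grows exponentially in one direction, which is impossible. Hence $\max K_{2l}\le3R^2\min K_l$, and \eqref{three} gives $\psi(k\pm l)\le3R^2\psi(k)$. We have shown that
\[
\Gamma_n\le C\,\Gamma_{\lfloor n^{1/64}\rfloor}^{\,8}.
\]
Iterating, $\log\Gamma_n=O(\sqrt{\log n})$. Now \eqref{star} follows from \eqref{KG} and Lemma \ref{lines}.
\end{proof}

\subsection{Rigidity of continuous ground states}

\begin{Proposition}\label{rigid}
Let $\omega$ be any frequency with dense orbit, and suppose that $J$ has a ground state. Then $K_n\asymp n$ on $\T^d$. For every $\epsilon>0$ there is $\rho>0$ such that
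\begin{equation}\label{close}
|K_n(\theta+\zeta)/K_n(\theta)-1|\le\tfrac12\qquad(n\ge1,\ \theta\in\T^d,\ \zeta\in\mathbb C^d,\ |\zeta|_\infty<\rho n^{-\epsilon}).
\end{equation}
In particular, \eqref{star} holds.
\end{Proposition}

\begin{proof}
Take $\psi(l)=P(\theta+l\omega)$ in \eqref{res}. This shows that $K_n\asymp n$ and that the functions $\log K_n$ are equicontinuous on $\T^d$.

We prove \eqref{close} by induction. For $n\le2$ it holds if $\rho$ is small. For $n\ge3$ let $i=\lfloor n/3\rfloor$ and $j=n-i$. By \eqref{plu},
\[
K(0,n)=\frac{K(0,j)K(i,n)-K(0,i)K(j,n)}{K(i,j)},
\]
and all lengths on the right lie in $[n/5,4n/5]$. By the induction hypothesis, the function $F(\zeta)=K_n(\theta+\zeta)/K_n(\theta)$ satisfies $|F|\le C_1$ on the polydisc of radius $r=\rho(4n/5)^{-\epsilon}$. Here $C_1$ does not depend on $n,\theta,\rho$.

By Montel's theorem and the identity theorem there is $\eta=\eta(C_1,\epsilon,d)>0$ with the following property. If a holomorphic $F$ on a polydisc centred at $0$ has $|F|\le C_1$, and $|F-1|\le\eta$ at the real points, then $|F-1|\le\frac12$ on the polydisc shrunk by the factor $(4/5)^\epsilon$. By equicontinuity our $F$ satisfies this hypothesis once $\rho$ is small, independently of $n$ and $\theta$. Since $(4/5)^\epsilon r=\rho n^{-\epsilon}$, the induction closes.
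\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $g=0$, then $\xi=D\chi$ with $\chi$ analytic, and multiplication by $e^\chi$ takes ground states of $J$ bijectively to those of $\cL$.

Suppose that $\cL$ has a ground state. It is analytic: by Theorem \ref{T1} if $g>0$, and by Propositions \ref{rigid} and \ref{crit} if $g=0$. So $L(E_0,\cdot)$ is constant near $0$, by Lemma \ref{riccati}.

Conversely, let $L(E_0,y)=\ell$ near $0$. If $\ell>0$, Lemma \ref{growth} gives $E_0>E_*$. Then $g>g_c$, and Theorem \ref{T1} gives a ground state. If $\ell=0$, then $g=0$ and $E_0=E_*$, and Propositions \ref{sub} and \ref{crit} apply.
\end{proof}

\section{Arithmetic transition in one frequency}

Assume the setting of Theorem \ref{T4}. After multiplying $\cL$ by a constant, $\av{\log w}=0$. Then $\log|w|$ has mean zero on every line $\Im\theta=y$, $|y|<h_0$. If $h>0$, then (F1) and (F5) show that either $g>g_c$ or $g=g_c=0$. In both cases
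\begin{equation}\label{flat}
L(E_0,y)=g\qquad(|y|<h).
\end{equation}

\subsection{Existence without drift}
Here $g=0$ and $2\pi h>2\beta$. Fix $\rho$ with $2\beta<\rho<2\pi h$. We prove exponential decay of a solution of the Aubry dual equation. The interpolation argument is modelled on \cite{Ji,AJ}. Dual localization was derived from subcriticality, for trigonometric polynomials, in \cite{HS}. At the edge, positivity allows general analytic coefficients and gives the sharp constant.

On $L^2(\T)$ let $Tf=f_+$ and $M=E_*-c-wT-w_-T^{-1}$. Averaging the form of $E_*-J$ along an orbit shows that $M\ge0$. Let $M_y$ be the same operator with the coefficients shifted by $iy$. In the basis $e_k=e^{2\pi ik\theta}$ it is the member $x=0$ of the family
\[
M_{x,y}(k,l)=e^{-2\pi y(k-l)}\bigl[E_*\delta_{kl}-\hat c(k-l)-\hat w(k-l)\bigl(e^{2\pi i(x+l\omega)}+e^{-2\pi i(x+k\omega)}\bigr)\bigr].
\]
Shifting both indices by one replaces $x$ by $x+\omega$, so $M_{x,0}\ge0$ for all $x$. We write $M$ also for $M_{0,0}$. Note that $|M(k,l)|\le Ce^{-\rho|k-l|}$. For an interval $I\subset\Z$, a superscript $I$ denotes the principal submatrix. Put $\Delta_I(x)=\det M^I_{x,0}\ge0$.

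\begin{Lemma}\label{det}
We have $1\le\max_x\Delta_I(x)\le e^{o(|I|)}$ and $|\adj(M^I)(k,l)|\le e^{o(|I|)-\rho|k-l|}$, uniformly in $I,k,l$.
\end{Lemma}

\begin{proof}
Fix $|y|<h$. The operator $M_y$ has two families of matrix realizations: $E_*-J_{\theta+iy}$ for $\theta\in\T$, and $M_{x,y}$ for $x\in\T$. Write a polynomial $B$ in $M_y,M_y^*$ as $\sum_jf_jT^j$. In either family, the mean of any diagonal entry of $B$ equals $\av{f_0}=:\mathcal T(B)$. By Weierstrass' theorem the two means also agree for continuous functions of $M$ or of $M_y^*M_y$.

For a positive invertible matrix $B$, Jensen's inequality in an eigenbasis of $B^I$ gives $\log\det B^I\ge\tr(\log B)^I$. So, in either family,
\begin{equation}\label{jensen}
\int\log\det B^I\ge|I|\,\mathcal T(\log B).
\end{equation}
For $B=M+\epsilon$, (F2) gives $\mathcal T(\log B)=L(E_*+\epsilon)\ge0$. Letting $\epsilon\to0$ proves $\max\Delta_I\ge1$.

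Now let $B=M_y^*M_y+\epsilon^2$. In the first family $B^{[1,N]}=R^*R+\epsilon^2$, where $R$ is the block of $E_*-J_{\theta+iy}$ with rows $0,\dots,N+1$ and columns $1,\dots,N$. Deleting the rows $i<j$ of $R$ leaves the determinant $\pm K(i,j)\prod_{l=0}^Nw_l$. By Cauchy--Binet, \eqref{flat} and (F4), $\det R^*R\le e^{o(N)}$ uniformly in $\theta$. Given $\eta>0$, choose $N$ large and then $\epsilon$ small. Then \eqref{jensen} gives $\mathcal T(\log B)\le\eta$.

In the second family, $|I|^{-1}\tr F(B^I)\to\mathcal T(F(B))$ uniformly as $|I|\to\infty$, for continuous $F$. For polynomials $F$ this follows from the exponential decay of the entries and unique ergodicity. The general case follows by approximation. So $\det B^I\le e^{2\eta|I|}$ for long intervals. For $Y=M^I_{x,y}$ we have $Y^*Y+\epsilon^2\le B^I$. Considering singular values, we get
\[
\max\{|\det Y|,\ \epsilon\|\adj Y\|\}\le\det(Y^*Y+\epsilon^2)^{1/2}\le e^{\eta|I|}.
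\]
Finally, $Y$ is conjugate to $M^I_{x,0}$ by $\operatorname{diag}(e^{-2\pi yk})$. Take $2\pi y=\pm\rho$.
\end{proof}

We next produce the dual solution. Let $\psi$ be a positive solution of $J\psi=E_*\psi$, and let $Z_N=\sum_{|n|\le N}\psi(n)$. Since $\psi$ is subexponential, $Z_{N+1}/Z_{N-1}\to1$ along a subsequence. Let $\mu$ be a weak limit of $Z_N^{-1}\sum_{|n|\le N}\psi(n)\delta_{n\omega}$ along it. Summation by parts gives $\int Mf\,d\mu=0$ for continuous $f$. So the Fourier coefficients $u(k)=\hat\mu(k)$ satisfy
\[
Mu=0,\qquad|u(k)|\le u(0)=1 .
\]
By Cramer's rule and Lemma \ref{det}, for $k\in I$,
\begin{equation}\label{poisson}
\Delta_I(0)\,|u(k)|\le e^{o(|I|)}\sum_{l\notin I}e^{-\rho|k-l|}|u(l)| .
\end{equation}
Fix $0<\epsilon<1/72$ with $(1-6\epsilon)\rho>2\beta$. Below $q=q_n$, $r=\lfloor\epsilon q\rfloor$, and $o(q)$ refers to $n\to\infty$. Let $I_j=[jq+r,(j+1)q-r-2]$.

\begin{Lemma}\label{nonres}
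If $j\in\{-1,0\}$ or $(|j|+1)q\le q_{n+1}/4$, then $\Delta_{I_j}(0)\ge e^{-o(q)}$, uniformly in $j$.
\end{Lemma}

\begin{proof}
Let $B_s=[s,s+q-2]$, so that $\Delta_{B_s}(0)=\Delta_{B_0}(s\omega)$. The function $\Delta_{B_0}$ is a nonnegative trigonometric polynomial of degree less than $q$. By the Fej\'er--Riesz theorem it equals $|R(e^{2\pi ix})|^2$ with $\deg R<q$.

If $-q+r<s<-r$, then \eqref{poisson} at $k=0$ gives $\Delta_{B_s}(0)\le e^{-\rho r+o(q)}$. If $|s-jq|\le r$, then $B_s\supset I_j$, and $B_s\setminus I_j$ consists of at most two intervals. The determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. So $\Delta_{B_s}(0)\le e^{o(q)}\Delta_{I_j}(0)$ by Lemma \ref{det}. These two sets of $s$ together form a residue system as in Lemma \ref{interp}. Therefore
\[
1\le\max\Delta_{B_0}\le e^{o(q)}\max\{e^{-\rho r},\Delta_{I_j}(0)\}.\qedhere
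\]
\end{proof}

The resonances near $q\Z$ are controlled by a winding number.

\begin{Lemma}\label{wind}
If $f$ has Fourier support in an interval $I$ of $q$ integers, then
\[
(Mf,f)\ge e^{-o(q)}\min_{k\in I}\nt{k\omega}^2\,\|f\|_\infty^2,
\]
uniformly in $f$ and $I$.
\end{Lemma}

\begin{proof}
Let $\|f\|_\infty=1$ and $\eta>0$. We may assume $(Mf,f)\le e^{-\eta q}$. Write $f=e_{k_1}R(e^{2\pi i\theta})$ with $k_1=\min I$ and $\deg R<q$. The function $F=|f|$ is $2\pi q$-Lipschitz by Bernstein's inequality, and
\begin{equation}\label{dia}
(Mf,f)-(MF,F)=2\int w\,\bigl(FF_+-\Re(\bar ff_+)\bigr)\ge0 .
\end{equation}
Since $M\ge0$, we get $\|MF\|_2^2\le Ce^{-\eta q}$. As $MF$ is $Cq$-Lipschitz, $\delta:=\|MF\|_\infty\le(Cqe^{-\eta q})^{1/3}$.

From $F\ge0$ we get $F_\pm\le C(F+\delta)$. Variation of constants and (F4) then give $F(\theta+j\omega)\le e^{o(q)}(F(\theta)+\delta)$ for $0\le j<q$. By Lemma \ref{interp}, $1\le e^{o(q)}(F(\theta)+\delta)$. Hence $\min F\ge e^{-o(q)}$.

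Write $f=Fe^{2\pi i\varphi}$. By the argument principle, the winding number $k$ of $f$ belongs to $I$. The periodic function $D\varphi$ has mean $k\omega$ and is $e^{o(q)}$-Lipschitz. By \eqref{dia},
\[
(Mf,f)\ge e^{-o(q)}\int\nt{D\varphi}^2 .
\]
If $\nt{D\varphi}\ge1/4$ somewhere, the integral is at least $e^{-o(q)}$. Otherwise $D\varphi$ stays within $1/4$ of a single integer, and the integral is at least $\nt{k\omega}^2$ by Cauchy--Schwarz.
\end{proof}

\begin{Proposition}\label{exist}
If $g=0$ and $2\pi h>2\beta$, then $J$ has an analytic ground state.
\end{Proposition}

\begin{proof}
Let $\sigma=\epsilon\rho$. Call $k_0$ a peak if $|u(l)|\le|u(k_0)|e^{\sigma|l-k_0|}$ for all $l$. For each $k$, a maximizer $k_0$ of $l\mapsto|u(l)|e^{-\sigma|l-k|}$ is a peak, and $|u(k)|\le e^{-\sigma|k-k_0|}$. Suppose that the set of peaks is finite. Then $u$ decays exponentially, so $\mu$ has an analytic density $P\ge0$ with $MP=0$. A zero of $P$ would propagate along a dense orbit, so $P>0$. It remains to exclude large peaks.

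Let $k_0$ be a large peak, and put $v=u/u(k_0)$. Choose $n$ with $2\epsilon q_n\le|k_0|<2\epsilon q_{n+1}$. Write $[k]=\operatorname{dist}(k,q\Z)$. If $k\in I_j$ with $j$ as in Lemma \ref{nonres}, then \eqref{poisson} gives
\begin{equation}\label{valley}
|v(k)|\le\exp\bigl(\sigma|k-k_0|-(\rho-\sigma)([k]-\epsilon q)+o(q)\bigr).
\end{equation}
If $k$ lies in no $I_j$, then $[k]\le r+1$ and \eqref{valley} is trivial. If $|k_0|<q/2$, then \eqref{valley} holds at $k_0$, since only $j\in\{-1,0\}$ can occur. If $|k_0|\ge q/2$, it holds for all $|k-k_0|\le2q$, since the relevant $j$ satisfy $(|j|+1)q\le|k_0|+4q\le18\epsilon q_{n+1}$.

Taking $k=k_0$ in \eqref{valley} gives $[k_0]<2\epsilon q$. So the multiple $j_0q$ nearest to $k_0$ is nonzero, and $|k_0|\ge q/2$. Let $I=(j_0q-q/2,\,j_0q+q/2]$ and $f=\sum_{k\in I}v(k)e_k$. Since $Mv=0$,
\[
(Mf,f)=-\sum_{k\in I,\ l\notin I}\overline{v(k)}\,M(k,l)\,v(l).
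\]
In this sum $[k]+|k-l|+[l]\ge q$ and $|k-k_0|\le q$. By \eqref{valley}, the terms with $|l-k_0|\le2q$ contribute at most $e^{-(1-6\epsilon)\rho q+o(q)}$. By the definition of a peak, the other terms contribute at most $Cqe^{-\rho q+3\sigma q}$.

On the other hand, $\|f\|_\infty\ge|v(k_0)|=1$, and $0<|k|<q_{n+1}$ on $I$. Lemma \ref{wind} gives
\[
(Mf,f)\ge e^{-o(q)}q_{n+1}^{-2}\ge e^{-2\beta q-o(q)} .
\]
This contradicts $(1-6\epsilon)\rho>2\beta$.
\end{proof}

\subsection{Obstruction from periodic approximation}
The factor $2$ below comes from a symmetric second difference, as it does in Liu's Gordon argument for even potentials \cite{L2}. We need no symmetry of the coefficients.

\begin{Proposition}\label{nonexist}
If $0<h<h_0$ and $\cL$ has a ground state, then $\nu\beta\le2\pi\kappa h$.
\end{Proposition}

\begin{proof}
Let $0<\beta'<\beta$. We work along convergents $p/q$ for which $\delta=q\omega-p$ satisfies $|\delta|\le\hbar:=e^{-\beta'q}$. A tilde denotes objects for the frequency $p/q$. Put $t=\tr\tilde A_q$, and abbreviate $L_y=L(E_0,y)$. By telescoping and (F4), on the line $\Im\theta=y$,
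\begin{equation}\label{tele}
\|\tilde A_n-A_n\|+\|A_n(\cdot-\delta)-A_n\|\le\hbar e^{nL_y+o(q)}\qquad(n\le2q).
\end{equation}
On a line where the cocycle is uniformly hyperbolic, write $B_+^{-1}AB=\operatorname{diag}(\lambda,\lambda^{-1})$ with $B$ smooth and $\av{\log|\lambda|}=L_y$. Then $\Lambda=\prod_{j<q}\lambda(\cdot+j\omega)$ has modulus $e^{qL_y+o(q)}$. Since $B(\cdot+\delta)=B+O(\hbar)$, \eqref{tele} gives
\begin{equation}\label{trace}
t=\Lambda+\Lambda^{-1}+O(\hbar e^{qL_y+o(q)}).
\end{equation}

For holomorphic $F$, the function $\mathfrak m(F,y)=\int_0^1\log|F(x+iy)|\,dx$ is convex in $y$. For $y$ slightly larger than $h$, (F5) and \eqref{trace} give
\[
q^{-1}\mathfrak m(t-2\cosh qg,y)\to L_y=g+2\pi\kappa(y-h).
\]
Using two such values of $y$ and convexity, we obtain
\begin{equation}\label{mahler}
\mathfrak m(t-2\cosh qg,y)\ge q\bigl(g-2\pi\kappa(h-y)\bigr)-o(q)\qquad(0\le y<h).
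\end{equation}

\emph{Case $g>0$.} On the real line we may take $\lambda=1/m=e^{g-\phi}$. Here $\phi=D\log P$ is analytic, by Theorem \ref{T1}. The $k$th Fourier coefficient of $S_q\phi=\log P(\cdot+\delta)-\log P$ is at most $C\min\{|k|\hbar,\,qe^{-|k|/C}\}$. Hence $|S_q\phi|\le Cq^2\hbar$, and \eqref{trace} gives $|t-2\cosh qg|\le\hbar e^{qg+o(q)}$ on $\T$. Comparing with \eqref{mahler} at $y=0$ gives $\beta'\le2\pi\kappa h$.

\emph{Case $g=0$.} Put $Z=K_{2q}(\cdot-\delta)-K_q(\cdot-\delta)-K_q$ and $\mu=\max_\T|Z|$. We claim that $\mu\le Cq^3\hbar^2$. We may assume $\mu\ge\hbar^2$. Then Lemma \ref{lines} applies with exponent $Cq$. So on some interval of length $(Cq)^{-1}$ the function $Z$ has constant sign and $|Z|\ge\mu/2$. This interval contains points $\theta_j=\theta_0+j\delta$ for $0\le j\le N$, with $N\asymp(q\hbar)^{-1}$. By \eqref{three}, the numbers $\Phi_j=(P(\theta_{j+1})-P(\theta_j))/K_q(\theta_j)$ satisfy
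\[
\Phi_j-\Phi_{j-1}=\frac{Z(\theta_j)P(\theta_j)}{K_q(\theta_j)K_q(\theta_{j-1})}.
\]
Since $K_q\asymp q$, the sequence $\Phi_j$ is monotone, with steps at least $\mu/(Cq^2)$. So on the first or the last quarter of the range it has constant sign and modulus at least $\mu N/(Cq^2)$. Across that quarter $P$ changes by at least $\mu N^2/(Cq)$. As $P$ is bounded, the claim follows.

Let $h/2<y<y_1<h$. On the line $\Im\theta=y_1$ we have $|Z|\le e^{o(q)}$. By the three lines theorem, $|Z|\le\hbar^{2(1-y/y_1)}e^{o(q)}$ on $\Im\theta=y$. The Cayley--Hamilton theorem and \eqref{entries} give $\tilde K_{2q}=t\tilde K_q$. So, by \eqref{tele}, on that line
\[
(t-2)\tilde K_q=Z+O(\hbar e^{o(q)})=O(\hbar^{2(1-y/y_1)}e^{o(q)}).
\]
On $\T$ we have $\tilde K_q\ge1$, by \eqref{tele} and $K_q\asymp q$. Since $\mathfrak m(\tilde K_q,\cdot)$ is even and convex, $\mathfrak m(\tilde K_q,y)\ge0$. Now \eqref{mahler} yields $2\beta'(1-y/y_1)\le2\pi\kappa(h-y)$. Letting $y_1\uparrow h$ gives $2\beta'\le2\pi\kappa h$.

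In both cases, let $\beta'\uparrow\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) For $g=0$ this is Proposition \ref{exist}. Let $g>0$. By \eqref{flat} and (F5), the stable directions form a holomorphic line bundle over the annulus $\Omega_h$. Such a bundle is trivial. So it has a nonvanishing holomorphic section $Y$, and $AY=\lambda Y_+$ with $\lambda$ holomorphic and free of zeros.

On $\T$ the first component $Y^1$ does not vanish, by (F3), and $m=\lambda Y^1_+/Y^1$. Hence $\lambda$ has winding number zero, so $\log\lambda$ is holomorphic on $\Omega_h$. On $\T$,
\[
\phi=g+\Re\log\lambda+D\log|Y^1| .
\]
Since $\nt{k\omega}\ge e^{-(\beta+o(1))|k|}$ and $\beta<2\pi h$, we get $\phi=Dv$ with $v$ analytic. Apply Theorem \ref{T1}.

(2) Suppose that a ground state exists. By Proposition \ref{nonexist} it remains to show that $h>0$. For $g>0$ this follows from Theorem \ref{T1} and Lemma \ref{riccati}. For $g=0$, Proposition \ref{rigid} and \eqref{entries} give $\|A_n\|\le Cn$ on $\Omega_{n^{-1/2}}$ for large $n$. Hence $L(E_*,y)\le n^{-1}\log(Cn)$ for $|y|<n^{-1/2}$, so $L(E_*,y)=o(|y|)$. By (F5), $h>0$.
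\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By the appendix of \cite{A1}, $g_c=\max\{0,\log|\lambda|\}$ and $L(E,y)=\max\{L(E),\log|\lambda|+2\pi|y|\}$ for real $E$. With Theorem \ref{T1} this gives $\kappa=1$ and $2\pi h=\max\{0,|g|-\log|\lambda|\}$. Apply Theorem \ref{T4}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{interp}}

Write $e(x)=e^{2\pi ix}$ and $p=p_n$. After a rotation, $\theta=0$, and $\mathcal S=[0,q)$ in the interval case. Each node $s\omega$ is within $1/q$ of $sp/q$. The nodes are $(2q)^{-1}$-separated modulo $1$. In the interval case this follows from $\nt{q_{n-1}\omega}\ge(2q)^{-1}$, and in the other case from $|s\omega-sp/q|\le(4q)^{-1}$.

Given $x$, choose $x'\in\frac1{2q}+\frac1q\Z$ with $|x-x'|\le1/q$. Then $\prod_{s\in\mathcal S}|e(x')-e(sp/q)|=2$, and each factor lies in $[1/q,2]$. If $\nt{x'-sp/q}>4/q$, then
\[
\Bigl|\log\frac{|e(x)-e(s\omega)|}{|e(x')-e(sp/q)|}\Bigr|\le\frac C{q\nt{x'-sp/q}},
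\]
and these errors add up to $O(\log q)$. Only boundedly many $s$ remain. For them $|e(x)-e(s\omega)|\le2$, and $|e(x)-e(s\omega)|\ge1/q$ if $x$ is a different node. Thus $\prod_{s\ne s_0}|e(x)-e(s\omega)|$ is at most $Cq^C$ for all $x$, and at least $C^{-1}q^{-C}$ for $x=s_0\omega$. Lagrange's formula finishes the proof. \qed

\end{document}
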